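\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\boldsymbol\xi}\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\dist}{dist}
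\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\supp}{supp}

\title[Eigenvalues closest to a curve]{Poisson statistics for the moduli of eigenvalues of random matrices with i.i.d.\ entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the eigenvalues of an $n\times n$ matrix with i.i.d.\ sub-Gaussian entries that lie within $O(1/n)$ of a fixed smooth curve in the bulk (off the real axis, if the entries are real) converge to a Poisson process. No density or moment matching is assumed. In particular, the gaps between the moduli of the eigenvalues of a random sign matrix are asymptotically exponential. This is the random matrix counterpart of the Shepp--Vanderbei law for Kac polynomials. It concerns a scale that is finer by a factor $\sqrt n$ than that of bulk universality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a sub-Gaussian random variable with $\E\xi=0$ and $\E|\xi|^2=1$. We assume either that $\xi$ is real (the \emph{real case}), or that $\Re\xi$ and $\Im\xi$ are independent with variance $1/2$ (the \emph{complex case}). Let $\xi_{ij}$ be independent copies of $\xi$, and put
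\[
X:=n^{-1/2}(\xi_{ij})_{i,j=1}^n .
\]
By the circular law, the spectrum $\Spec(X)$ equidistributes in the unit disk, so neighbouring eigenvalues are about $n^{-1/2}$ apart. On that scale they repel each other, and their correlation functions are universal \cite{TV15,MO,Osm,DY}.

The $n$ moduli of the eigenvalues are only about $1/n$ apart, and one may ask: \emph{how close does the spectrum come to a given circle?} Shepp and Vanderbei \cite{SV} asked this for the roots of Kac polynomials and predicted Poisson statistics. Their prediction was proved for Gaussian coefficients by Michelen and Sahasrabudhe \cite{MS}, and for sub-Gaussian coefficients by Cook, Nguyen, Yakir and Zeitouni \cite{CNYZ}. For complex Gaussian matrices the answer comes from an exact identity.

\begin{theorem}[Kostlan \cite{Kos}]\label{thm:kostlan}
If $\xi$ is a standard complex Gaussian, then $\{n|\lambda|^2:\lambda\in\Spec(X)\}$ has the law of a set of independent Gamma variables with parameters $1,\dots,n$.
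\end{theorem}

It follows that the moduli near any $r\in(0,1)$, magnified by $n$, are asymptotically Poisson. For general entries there is no such identity, and bulk universality does not see an annulus of width $1/n$. Moreover, $1/n$ is the distance by which an eigenvalue typically moves when a single entry is resampled. It is therefore the scale on which a discrete entry law could first leave a trace. We show that it does not.

Let $\D_\xi$ be the open unit disk in the complex case, and the open upper half-disk in the real case, where the spectrum is symmetric. Let $\Gamma\subset\D_\xi$ be a smooth embedded curve without endpoints, not necessarily connected or compact. Denote its unit normal by $\nu$ and its arc length by $\ell$.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the point process
\[
\Pi_n:=\Big\{(p,x)\in\Gamma\times\R:\ p+\frac xn\,\nu(p)\in\Spec(X)\Big\},
\]
counted with multiplicity, converges in distribution in the vague topology to a Poisson process on $\Gamma\times\R$ with intensity $\pi^{-1}\dd\ell\dd x$.
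\end{theorem}

Vertical segments give the statistics of the real parts of bulk eigenvalues. Circles give the following, where $d_n(r):=\min_{\lambda\in\Spec(X)}\big||\lambda|-r\big|$.

\begin{cor}\label{cor:moduli}
\begin{enumerate}[(a)]
\item In the complex case, for every $r\in(0,1)$ the set $\{n(|\lambda|-r)\}$ converges to a Poisson process of intensity $2r$. In particular $\P(nd_n(r)\ge x)\to e^{-4rx}$.
\item In the real case, for every $r\in(0,1)$ and $\delta\in(0,\pi/2)$ the set $\{n(|\lambda|-r):\delta<\arg\lambda<\pi-\delta\}$ converges to a Poisson process of intensity $r(1-2\delta/\pi)$. For every $x>0$,
\[
\int_0^1\big|\P(nd_n(r)\ge x)-e^{-2rx}\big|\dd r\to0 .
\]
\item Let $r_1\le\dots\le r_N$ be the moduli of all the eigenvalues (complex case), or of those with $\Im\lambda\ge0$ (real case). For every $x>0$,
\[
\frac1N\,\#\big\{i:\ N(r_{i+1}^2-r_i^2)>x\big\}\to e^{-x}\qquad\text{in probability.}
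\]
\end{enumerate}
\end{cor}

Parts (b) and (c) apply to matrices of independent random signs.

\begin{remark}
In the real case we do not prove the limit law of $d_n(r)$ for each individual $r$. The reason is that one of our inputs, Theorem \ref{thm:inputs}(e), is not available as $\Im z\to0$. We also do not treat curves that meet the unit circle.
\end{remark}

\subsection{Heuristics and proof method}
Condition on everything but the off-diagonal part of the first row. The eigenvalues are then the zeros of a random function
\[
g(z)=z-X_{11}+\sum_j\xi_{1j}W_j(z).
\]
This resembles a Kac polynomial, with the monomials replaced by functions $W_j$ built from the resolvent of a minor. The curve passes through about $\sqrt n$ disks of radius $n^{-1/2}$. Each of them should contain a zero within $1/n$ of the curve with probability of order $n^{-1/2}$, and distant disks should be nearly independent. This suggests a Poisson limit. Since the vector $W=(W_j)$ is not explicit, there are three obstacles.

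The first is arithmetic. We need a local limit theorem for several values of $g$ just beyond the Berry--Esseen scale, and it fails if a combination of the vectors $W(z_l)$ is close to a lattice point. We show that $W(z)$ moves with $z$ in such a way that it can stay near lattice points only on a small proportion of the curve.

The second is at short range. If $W(z)$ and $W(z')$ were nearly parallel for two points at distance about $n^{-1/2}$, zeros could approach the curve in pairs. We exclude this by comparing the small singular subspaces at $z$ and $z'$ with the one at a third, more distant, point. The same estimate supplies the motion of $W$ needed above.

The third is that the conditional intensity is random. We do not compute it. We show that it is nearly constant across a strip of width $n^{-1/2-\alpha}$, and that for small $\alpha$ the number of eigenvalues in this wider strip obeys a law of large numbers.

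\subsection{Structure of the paper}
Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to four propositions, and Section \ref{sec:support} collects the tools. The argument then has three steps.
\begin{enumerate}
\item We discard eigenvalues near which $g$ is badly conditioned (Section \ref{sec:exceptional}) and replace the others by a smoothed Kac--Rice integral (Section \ref{sec:passage}).
\item We show that the conditional moments of this integral factorize (Section \ref{sec:moments}).
\item We identify the intensity (Section \ref{sec:intensity}).
\end{enumerate}
Corollary \ref{cor:moduli} is deduced in Section \ref{sec:cor}.

\subsection{Background}
Bulk universality was proved by Tao and Vu \cite{TV15} under four matching moments, and in general by Maltsev and Osman \cite{MO}, Osman \cite{Osm}, and Dubova and Yang \cite{DY}. For complex entries, Cipolloni, Erd\H os and Xu \cite{CEX1} proved universality for the extreme eigenvalues just outside the unit disk. Erd\H os and Ji \cite{EJ} proved Wegner upper bounds on small scales for entries with a density. Closest to our setting is the work of Cipolloni, Erd\H os and Kolupaiev \cite{CEK1,CEK2} on the variance of the number of eigenvalues in a domain. In \cite{CEK2}, for complex entries with a density, the boundary is resolved to a width slightly below $n^{-3/4}$. To our knowledge, no limit law on the scale $1/n$ was known for the bulk moduli of a non-Gaussian i.i.d.\ matrix.

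Several ideas below are borrowed. The plan of discarding arithmetically bad points and proving a local limit theorem at separated tuples comes from \cite{CNg,CNYZ}. Smoothed Kac--Rice formulas for non-Gaussian coefficients appear in \cite{BCP}. The distance argument in Section \ref{sec:exceptional} is that of Rudelson and Vershynin \cite{RV08}, and the appendix follows the method of \cite{CES}. We also rely on the substantial results listed in Theorem \ref{thm:inputs}.

\subsection*{Notation}
We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O_D(n^{-D})$ for every $D$. We write $A\prec B$ if, for every $\delta>0$, $|A|\le n^\delta B$ w.o.p., uniformly in all parameters. For vectors, $\|\cdot\|$ is the Euclidean norm, $\langle\cdot,\cdot\rangle$ is the Hermitian product, and $a\cdot b=\sum a_jb_j$. Integrals over subsets of $\C^j$ are with respect to Lebesgue measure. We use the rescaled distance and derivative
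\[
d(z,z'):=\sqrt n\,|z-z'|,\qquad \dot g:=n^{-1/2}g' .
\]

\section{Reduction to a single row}\label{sec:reduction}

Fix an integer $k\ge1$ and a smooth compactly supported function $f:\Gamma\times\R\to[0,1]$. Put
\[
f_n\big(p+x\nu(p)/n\big):=f(p,x),\qquad \mu:=\frac1\pi\iint f\dd\ell\dd x .
\]
Choose a finite union of compact arcs $\Gamma_0\subset\Gamma$ and a constant $C_0>2$ such that $\supp f$ lies in the interior of $\Gamma_0\times[-C_0+2,C_0-2]$. Let $\cK\subset\D_\xi$ be a compact neighbourhood of $\Gamma_0$. For $n^{-1}\le h\le n^{-1/2}$ define the strip
\[
\cS_h:=\{p+x\nu(p):p\in\Gamma_0,\ |x|\le C_0h\}.
\]
A deterministic function $\Psi\ge0$ is \emph{$h$-admissible} if it is $O(1)$ and $O(n)$-Lipschitz, and $\cS_h$ contains the $1/n$-neighbourhood of its support. Thus $f_n$ is $1/n$-admissible.

We use positive exponents
\[
\beta,\quad\omega,\quad\gamma,\quad\alpha,\quad\eps .
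\]
They are chosen in this order, each sufficiently small in terms of $k,\xi,\cK$ and the preceding ones. In exponents such as $O(\eps)$, the implied constant depends only on $k$.

\subsection{The random function}
Write
\[
X=\begin{pmatrix}X_{11}&n^{-1/2}\bx^{\mathsf T}\\ \bb&X'\end{pmatrix},
\]
and let $\cF$ be the $\sigma$-algebra generated by $X_{11},\bb,X'$. The vector $\bx$ has i.i.d.\ coordinates and is independent of $\cF$. Set
\[
W(z):=n^{-1/2}(X'-z)^{-1}\bb,\qquad g(z):=z-X_{11}+\bx\cdot W(z).
\]
Then $\det(X-z)=-g(z)\det(X'-z)$. Hence, away from $\Spec(X')$, the eigenvalues of $X$ are the zeros of $g$.

\subsection{Regular points}
Define the $\cF$-measurable sets and cutoff
\begin{gather*}
\cR:=\{z\in\cS_{n^{-1/2}}:\|(X'-z)^{-1}\|\le n^{1+\eps}\},\qquad \cR^+:=\{z:d(z,\cR)\le n^{-2\eps}\},\\
\varpi(z):=\big(1-n^{3\eps}d(z,\cR)\big)_+ .
\end{gather*}
Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ for $n^{-\eps}\le|x|\le n^{4\eps}$, and supported in $\frac12n^{-\eps}\le|x|\le2n^{4\eps}$. We take its derivatives of order $m$ to be $O_m(n^{m\eps})$. The \emph{weight} of an eigenvalue $\lambda$ is $\varpi(\lambda)\chi(\dot g(\lambda))$, read as $0$ if $\varpi(\lambda)=0$. An eigenvalue is \emph{exceptional} if its weight is less than $1$.

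\begin{prop}[Exceptional eigenvalues]\label{prop:exceptional}
The expected number of eigenvalues in $\cS_h$ is at most $n^{1+o(1)}h$. The expected number of exceptional ones is $O(n^{1-\eps/30}h)$.
\end{prop}

\subsection{Smoothed counts over spread tuples}
A tuple $(z_1,\dots,z_j)$ is \emph{spread} if $d(z_l,z_{l'})\ge n^\beta$ for all $l\ne l'$. Fix a smooth probability density $\phi$ supported in the unit disk, and put
\[
\tau:=n^{-1/2-\alpha},\qquad \phi_\tau(x):=\tau^{-2}\phi(x/\tau),\qquad J(z):=\phi_\tau(g(z))\,|\dot g(z)|^2\chi(\dot g(z)).
\]
For admissible $\Psi$ let
\[
S_j(\Psi):=n^j\int_{\text{spread tuples}}\ \prod_{l=1}^j(\Psi\varpi J)(z_l).
\]
Finally, let $e_j$ be the $j$th elementary symmetric function of the numbers
\[
p_\lambda:=f_n(\lambda)\varpi(\lambda)\chi(\dot g(\lambda))\in[0,1],\qquad\lambda\in\Spec(X).
\]

\begin{prop}[Passage to smoothed counts]\label{prop:passage}
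If $\Psi$ is $h$-admissible, then $\E|S_1(\Psi)-\sum_\lambda\Psi(\lambda)|=o(nh)$. For $j\le k$ we have $\E|S_j(f_n)-j!\,e_j|=o(1)$.
\end{prop}

\begin{prop}[Conditional moments]\label{prop:moments}
There is an $\cF$-measurable function $\rho$ on $\cK$ for which the following hold w.o.p. It is bounded by $n^{O(\eps)}$, it is $n^{1/2+O(\eps)}$-Lipschitz, and for $h$-admissible $\Psi$ and $j\le k$,
\[
\E[S_j(\Psi)\mid\cF]=\Big(n\int\Psi\rho\Big)^j+o\big((nh)^j\big).
\]
\end{prop}

\begin{prop}[Intensity]\label{prop:intensity}
We have $n\int f_n\rho\to\mu$ in probability.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi\ge0$ be smooth with compact support in $\Gamma\times\R$, and take $f=1-e^{-\psi}$. It suffices to show that the Laplace functional
\[
\E e^{-\Pi_n(\psi)}=\E\prod_\lambda(1-f_n(\lambda))
\]
tends to $e^{-\mu}$. By Proposition \ref{prop:exceptional}, the product equals $\prod(1-p_\lambda)$ with probability $1-o(1)$. The Bonferroni inequalities give
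\[
\Big|\prod_\lambda(1-p_\lambda)-\sum_{j<k}(-1)^je_j\Big|\le e_k .
\]
By Propositions \ref{prop:passage}--\ref{prop:intensity}, $\E[e_j\mid\cF]\to\mu^j/j!$ in probability for $j\le k$. So the bounded variable $\E[e^{-\Pi_n(\psi)}\mid\cF]$ is within $2\mu^k/k!+o(1)$ of $e^{-\mu}$ with probability $1-o(1)$. This variable depends neither on $k$ nor on the exponents. Take expectations, let $n\to\infty$, and then let $k\to\infty$.
\end{proof}

\section{Some supporting lemmas}\label{sec:support}

\subsection{Known estimates}
Let $s_1(z)\le\dots\le s_n(z)$ be the singular values of $X-z$. Let $u_i,v_i$ be unit singular vectors, so that $(X-z)v_i=s_iu_i$. Put
\[
L(z):=\log|\det(X-z)|+\tfrac n2(1-|z|^2).
\]

\begin{theorem}\label{thm:inputs}
Let $z,z'$ range over a compact subset of the open unit disk. There are $\kappa,c>0$ such that the following hold uniformly.
\begin{enumerate}[(a)]
\item For each $\delta>0$, w.o.p.\ $s_i(z)\asymp i/n$ for all $n^\delta\le i\le\kappa n$ and all $z$. For $i\le\kappa n$ we have $\|u_i\|_\infty+\|v_i\|_\infty\prec n^{-1/2}$. For each $D$ there is $B$ with $\P(s_1(z)\le n^{-B})\lesssim n^{-D}$. Also $L(z)\prec1$, and $\#\{\lambda:d(\lambda,z)\le r\}\prec r^2$ for $r\ge1$.
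\item For $i,j\le\kappa n$ we have $\langle u_i,v_j\rangle\prec n^{-1/2}+\mathbf 1_{i=j}\,i/n$.
\item For each $\delta>0$ there is $\delta'>0$ such that if $d(z,z')\ge n^\delta$, then w.o.p.\ $|\langle v_i(z),v_j(z')\rangle|\le n^{-\delta'}$ for all $i,j\le n^{\delta'}$.
\item For $0<\delta<1/10$, w.o.p.\ every left or right unit eigenvector of $X$ has at most $n^{1-\delta}$ coordinates of modulus less than $n^{-1/2-7\delta}$.
\item For $t\in[0,1]$ and $z,z'\in\cK$ with $|z-z'|\ge n^{-1/4}$,
\begin{align*}
\E e^{tL(z)}&=(1+O(n^{-c}))\,n^{t^2/8}A(t,z),\\
\E e^{tL(z)+tL(z')}&=(1+O(n^{-c}))\,e^{t^2C(z,z')}\,\E e^{tL(z)}\,\E e^{tL(z')} .
\end{align*}
Here $A>0$ and $C(z,z')+\frac12\log|z-z'|$ are smooth functions that do not depend on $n$, and $A(0,z)=1$.
\end{enumerate}
\end{theorem}

Part (a) lists standard consequences of the local law for the singular values (\cite{BYY,AEK}, see also \cite[Section 3.1]{CEX2}) and of the least singular value bound of \cite{TV08}. Part (b) is \cite[Theorem 2.2]{CEHS} with deformation $-z$ and the identity as observable. The deterministic diagonal term there is a smooth function of the $i$th quantile and vanishes at $0$, so it is $O(i/n)$. Part (c) is a weak form of \cite[Corollary 3.6]{CEX2}; a stronger bound is in \cite{CEK1}. Part (d) is \cite[Theorem 1.5]{RV16} for sets of size $n^{1-\delta}$, applied after conditioning on the imaginary parts of the entries. Part (e) is the one- and two-point case of \cite[Theorem 1.4]{CL}.

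The minor $X'$ is $\sqrt{1-1/n}$ times a matrix of the same type as $X$. The theorem and Lemma \ref{lem:stability} below therefore apply to $X'$ as well.

\subsection{Control on derivatives}
The resolvent has operator norm of order $n$, but in the following norm it has size about $\sqrt n$. For fixed $z$ put
\[
\|x\|_*:=\inf\Big\{\sum_{i\le\kappa n}|a_i|+\sqrt n\,\|x'\|\ :\ x=\sum_{i\le\kappa n}a_iv_i+x'\Big\}.
\]
Then $\|x\|\le\|x\|_*$ and $\|x\|_\infty\prec n^{-1/2}\|x\|_*$. For $n^{-2}\le t\le n^{-1}$ let $R_t:=\sum_i\max(s_i,t)^{-1}v_iu_i^*$.

\begin{lemma}\label{lem:stability}
Simultaneously for all $x$,
\begin{equation}\label{eq:star}
\|R_tx\|_*\prec n^{-1/2}t^{-1}\|x\|_*,\qquad\|R_tx\|_*\prec t^{-1}\|x\| .
\end{equation}
Moreover, for each $\delta>0$ the following holds w.o.p.\ for all $m$: if $s_m(z)\ge t$, then $s_m(\zeta)\ge n^{-\delta}t$ whenever $|\zeta-z|\le n^{1/2-\delta}t$.
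\end{lemma}

\begin{proof}
The terms with $i>\kappa n$ contribute $O(\sqrt n\|x\|)$ to $\|R_tx\|_*$. For the others, Theorem \ref{thm:inputs}(a) gives $\sum_{i\le\kappa n}\max(s_i,t)^{-1}\prec t^{-1}$, and the second bound in \eqref{eq:star} follows. For an optimal decomposition of $x$, part (b) of that theorem gives
\[
\langle u_i,x\rangle\prec n^{-1/2}\|x\|_*+\mathbf 1_{i>\sqrt n}\,|a_i|\,i/n .
\]
Since $s_i\asymp i/n$ for $\sqrt n<i\le\kappa n$, the first bound follows.

By \eqref{eq:star}, the series $\sum_{q\ge0}(\zeta-z)^qR_t^{q+1}$ converges in the stated disk and has operator norm at most $n^\delta/t$. It is the inverse of $R_t^{-1}-(\zeta-z)$. If $s_m(z)\ge t$, this last matrix differs from $X-\zeta$ by a matrix of rank less than $m$.
\end{proof}

In the rest of this section, singular values and vectors are those of $X'-z$, and $R(z):=(X'-z)^{-1}$. Since $\bb$ is independent of $X'$, standard concentration gives
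\begin{equation}\label{eq:column}
\|\bb\|\prec1,\qquad\langle u_i,\bb\rangle\prec n^{-1/2},\qquad \|P\bb\|^2\ge\frac{\operatorname{rank}P}{2n}\quad\text{w.o.p.}
\end{equation}
Here $P$ is any orthogonal projection that is determined by $X'$ and has rank at least $n^\delta$.

\begin{lemma}\label{lem:derivatives}
For $z$ in a compact subset of the open disk, $\|W(z)\|^{-1}\prec1$, and $w(z):=W(z)/\|W(z)\|$ satisfies $\|w(z)\|_\infty\prec n^{-1/2}$. Moreover, w.o.p.\ the following hold throughout $\cR^+$:
\begin{equation}\label{eq:W}
\|W\|\ge n^{-\eps},\qquad \|V\|+\sqrt n\,\|V\|_\infty\le n^{4\eps}\quad\text{for }V\in\{W,\dot W,\ddot W\},
\end{equation}
and $|\dot g|+|\ddot g|\le n^{4\eps}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:column} to the span of $u_1,\dots,u_m$ with $m=\lceil n^\delta\rceil$. This gives $\|W\|\gtrsim m^{-1/2}$. The coefficient of $v_i$ in $w$ is $\langle u_i,\bb\rangle/(\sqrt n\,s_i\|W\|)$, and its modulus is at most $1$. Therefore
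\begin{equation}\label{eq:coeff}
w=\sum_{i\le\kappa n}a_iv_i+x',\qquad a_i\prec1/i,\qquad\|x'\|\prec n^{-1/2}.
\end{equation}
In particular $\|w\|_*\prec1$, which gives the bound on $\|w\|_\infty$.

Take an $n^{-10}$-net of $\cK$. Every $\zeta\in\cR^+$ has $d(\zeta,z)\le2n^{-2\eps}$ for a net point $z$ with $s_1(z)\ge t:=\frac12n^{-1-\eps}$. At that point $R(z)=R_t$, and \eqref{eq:column} gives $\|R_t\bb\|_*\prec n^{1/2+\eps}$. Now use \eqref{eq:star} in the expansion
\[
W(\zeta)=n^{-1/2}\sum_{q\ge0}(\zeta-z)^qR_t^{q+1}\bb .
\]
It shows that the $q$th rescaled derivative of $W$ at $\zeta$ has $\|\cdot\|_*$-norm $\prec n^{(q+1)\eps}$. This proves the upper bounds in \eqref{eq:W}. The lower bound extends from the net by continuity. So do the bounds on $\dot g$ and $\ddot g$, which are sub-Gaussian sums conditionally on $\cF$.
\end{proof}

\subsection{Control on covariances}
For $a\in\C^{n-1}$ put
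\[
\sigma(a)^2:=\operatorname{Var}\Re(\bx\cdot a)=\tfrac12\|a\|^2+\tfrac12(\E\xi^2)\Re(a\cdot a).
\]
Suppose $d(z,z')\ge n^\delta$. Truncate \eqref{eq:coeff} at $i=n^{\delta'}$ and apply Theorem \ref{thm:inputs}(c). This gives $\langle w(z),w(z')\rangle\prec n^{-\delta'/2}$. In the real case $\overline{w(z)}=w(\bar z)$, and $\cK$ is at positive distance from its mirror image. Hence there is $\omega_0>0$, depending only on $\xi$ and $\cK$, such that for $z,z'\in\cK$, w.o.p.
\begin{equation}\label{eq:far}
|\langle w(z),w(z')\rangle|\le n^{-\omega}\ \text{ if }d(z,z')\ge\tfrac14n^\beta,\qquad\quad (\E\xi^2)\,|w(z)\cdot w(z')|\le n^{-\omega_0}.
\end{equation}

For nearby points we use the following estimate, proved in Appendix \ref{app}. In the complex case it is due to Cipolloni, Erd\H os and Schr\"oder \cite{CES}.

\begin{lemma}\label{lem:twoG}
Fix $0<\delta<1/10$ and let $\eta\asymp n^{-1+\delta}$. Put $Q(z):=\eta^2\big((X-z)^*(X-z)+\eta^2\big)^{-1}$ and $y_z:=\sqrt{1-|z|^2}$. Uniformly for $z,z'$ in a compact subset of the open disk,
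\[
\Tr Q(z)Q(z')-\frac{n\eta^2y_zy_{z'}}{|z-z'|^2+\eta(y_z+y_{z'})}\prec1 .
\]
\end{lemma}

\begin{lemma}[Nearby points]\label{lem:near}
Fix $0<\delta<1/10$, and let $z,z'\in\cK$ satisfy $n^{-\delta/4}\lesssim d(z,z')\lesssim n^{\delta/2}$. Then w.o.p., for all $a,b\in\C$,
\[
\|aW(z)+bW(z')\|\ge n^{-2\delta}\max(|a|,|b|).
\]
\end{lemma}

\begin{proof}
By symmetry and scaling we may take $|a|\le b=1$. Let $M=n^\delta$, $\eta=M/n$, and
\[
z'':=z'+\sqrt\eta\,\frac{z'-z}{|z'-z|}.
\]
Then $|z'-z''|=\sqrt\eta$ and $|z-z''|=\sqrt\eta+|z-z'|$. Define $Q$ using $X'$. Lemma \ref{lem:twoG} gives, w.o.p.,
\begin{equation}\label{eq:signal}
\Tr Q(z')Q(z'')-\Tr Q(z)Q(z'')\gtrsim n\sqrt\eta\,|z-z'|\gtrsim M^{1/4}.
\end{equation}
Also $0\le Q\le1$, and $\Tr Q(z'')\lesssim M$ by Theorem \ref{thm:inputs}(a).

We claim that $aR(z)+R(z')$ has at least $M^{1/5}$ singular values larger than $nM^{-2}$. If not, then
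\[
R(z')=-aR(z)+A_1+A_2,\qquad\operatorname{rank}A_1\le M^{1/5},\qquad\|A_2\|\le nM^{-2}.
\]
We have $Q=q(\eta R)$, where $q(T):=1-(1+TT^*)^{-1}$. The matrix $(1+TT^*)^{-1}$ is a diagonal block of the inverse of $1+i\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$. By the resolvent identity, $q$ is $1$-Lipschitz in operator norm, and a change of rank $m$ in $T$ produces a change of rank at most $2m$ in $q(T)$. Moreover $q(-aT)\le q(T)$, because $|a|\le1$. Hence
\[
\Tr Q(z')Q(z'')\le\Tr Q(z)Q(z'')+2M^{1/5}+M^{-1}\Tr Q(z''),
\]
which contradicts \eqref{eq:signal}.

For fixed $a$, the claim and \eqref{eq:column} give $\|aW(z)+W(z')\|\ge2M^{-2}$ w.o.p. Outside an event of probability $O(n^{-D})$ we have $\|W(z)\|\le n^{B}$ for some $B=B(D)$. A union bound over a net of values of $a$ of polynomial size completes the proof.
\end{proof}

By a union bound over a net, there is an $\cF$-measurable event $\Omega$ of overwhelming probability with the following property. On $\Omega$, the bounds \eqref{eq:W} hold, and, up to constant factors, so do \eqref{eq:far} and Lemma \ref{lem:near} with $\delta\in\{\gamma,3\beta\}$, simultaneously for all $z,z'\in\cR^+$ in the relevant ranges. (For the first part of \eqref{eq:far} we only need $d(z,z')\ge\frac12n^\beta$.)

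\subsection{Small-ball estimates}
Let $\Phi(a):=\E e^{i\Re(\bx\cdot a)}$.

\begin{lemma}\label{lem:smallball}
If $\|a\|_\infty$ is smaller than a suitable constant, then
\begin{equation}\label{eq:char}
|\Phi(a)|\le e^{-\sigma(a)^2/4},\qquad\Phi(a)=e^{-\sigma(a)^2/2}+O(\|a\|_\infty\|a\|^2).
\end{equation}
Suppose that $\sigma(\sum_l\theta_lw_l)\ge\varsigma\|\theta\|$ for all $\theta\in\C^j$. Then for all $x_l\in\C$ and $t>0$,
\[
\P\big(|\bx\cdot w_l-x_l|\le t\text{ for all }l\le j\big)\lesssim\Big(\frac{t+\max_l\|w_l\|_\infty}{\varsigma}\Big)^{2j}.
\]
\end{lemma}

\begin{proof}
Taylor expansion of each factor of $\Phi$ gives \eqref{eq:char}. For the second claim, we may assume that $t$ exceeds a large multiple of $\max_l\|w_l\|_\infty$. Esseen's inequality bounds the probability by $O(t^{2j})\int_{\|\theta\|\le1/t}|\Phi(\sum\theta_lw_l)|$, and \eqref{eq:char} applies on this ball.
\end{proof}

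Together with Lemma \ref{lem:derivatives} and \eqref{eq:far}, this gives, for $z\in\cK$ and $t\ge n^{-1/2}$,
\begin{equation}\label{eq:onepoint}
\P\big(|g(z)|\le t\|W(z)\|\ \big|\ \cF\big)\prec t^2 .
\end{equation}

The quantities whose expectations we estimate in the next three sections are deterministically bounded by a power of $n$. We may therefore restrict to events of overwhelming probability without further comment.

\section{Proof of Proposition \ref{prop:exceptional}}\label{sec:exceptional}

In this section singular values and vectors are those of $X-z$.

\emph{Small singular values.} We claim that for $z\in\cK$ and $t,t'\ge n^{-3/2}$,
\begin{equation}\label{eq:tails}
\P(s_1\le t)\prec(nt)^2,\qquad\P(s_1\le t,\ s_2\le t')\prec(nt)^2(nt')^2 .
\end{equation}
By delocalization, at least $n^{1-o(1)}$ coordinates of $u_1$ have modulus at least $(2n)^{-1/2}$. If $s_1\le t$, each of the corresponding rows of $X-z$ is within $\sqrt{2n}\,t$ of the span of the other rows. For the first row this distance equals $|g(z)|/(1+n\|W(z)\|^2)^{1/2}$.

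Let $s$ be the least singular value of the $(n-1)\times n$ matrix formed by the other rows. It is $\cF$-measurable, and $s_1\le s\le s_2$ by interlacing. Since the indices are exchangeable,
\[
\P(s_1\le t,\ s_2\le t')\le n^{o(1)}\,\P\big(|g(z)|\le2nt\|W(z)\|,\ s\le t'\big)+O(n^{-D}).
\]
By \eqref{eq:onepoint}, this is at most $n^{o(1)}(nt)^2\,\P(s_1\le t')+O(n^{-D})$. Taking $t'=\infty$ gives the first bound in \eqref{eq:tails}, and then the second follows.

\emph{Counting eigenvalues.} Let $\eps'=\eps/20$. Cover $\cS_h$ by $O(n^2h)$ disks of radius $1/n$. Each of them contains $\prec1$ eigenvalues. If the disk centred at $z$ contains an eigenvalue $\lambda$, then $s_1(z)\prec n^{-3/2}$ by Lemma \ref{lem:stability}. By \eqref{eq:tails} this has probability at most $n^{-1+o(1)}$, which proves the first assertion of the proposition.

If in addition $s_2(\lambda)<n^{-1-\eps'}$, the same lemma gives $s_2(z)\prec n^{-1-\eps'}$. The expected number of such eigenvalues is thus at most $n^{1-2\eps'+o(1)}h$.

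\emph{Eigenvalues outside $\cR$.} Let $\lambda\in\cS_h$ be an eigenvalue with $s_2(\lambda)\ge n^{-1-\eps'}$. Let $u,v$ be its left and right unit eigenvectors, and let $T$ be the pseudo-inverse of $X-\lambda$. The trace norm of $T$ is $\prec n^{1+\eps'}$. By Markov's inequality and Theorem \ref{thm:inputs}(d), all but $n^{1-\eps'+o(1)}$ indices $j$ satisfy
\[
\|T\mathbf e_j\|+\|T^*\mathbf e_j\|\le n^{1/2+2\eps'},\qquad|T_{jj}|\le n^{2\eps'},\qquad|u(j)|,|v(j)|\ge n^{-1/2-7\eps'} .
\]
Fix such a $j$. For a vector $x$ with $x(j)=0$, write $(X-\lambda)x=y+a\mathbf e_j$ with $y(j)=0$. Pairing with $u$ gives $|a|\le\|y\|/|u(j)|$. Also $x=Ty+aT\mathbf e_j+bv$, where $b$ is determined by $x(j)=0$. Hence
\[
\|x\|\le\Big(\|T\|+\frac{\|T\mathbf e_j\|}{|u(j)|}+\frac{\|T^*\mathbf e_j\|}{|v(j)|}+\frac{|T_{jj}|}{|u(j)v(j)|}\Big)\|y\|\le n^{1+\eps}\|y\| .
\]
So the matrix obtained from $X-\lambda$ by deleting row and column $j$ has an inverse of norm at most $n^{1+\eps}$. For $j=1$ this says that $\lambda\in\cR$. By exchangeability, the expected number of these eigenvalues that lie outside $\cR$ is at most $n^{1-\eps'+o(1)}h$.

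\emph{Small derivatives.} It remains to count eigenvalues $\lambda\in\cR\cap\cS_h$ with $|\dot g(\lambda)|<n^{-\eps}$. Cover $\cS_h$ by $O(n^{2-\eps}h)$ disks of radius $n^{-1+\eps}$. If the disk centred at $z$ contains such an eigenvalue, then $|g(z)|\le2n^{-1/2}$ by Taylor's formula and Lemma \ref{lem:derivatives}. By \eqref{eq:onepoint} this has probability at most $n^{-1+o(1)}$. The expected number of these eigenvalues is therefore at most $n^{1-\eps+o(1)}h$. \qed

\section{Proof of Proposition \ref{prop:passage}}\label{sec:passage}

Let $Z$ be the set of zeros $\lambda\in\cS_h$ of $g$ with $d(\lambda,\cR)\le2n^{-3\eps}$ and $|\dot g(\lambda)|\ge\frac14n^{-\eps}$. It contains every eigenvalue in $\cS_h$ of nonzero weight. Put $D_\lambda:=\{z:d(z,\lambda)\le10\tau n^\eps\}$. Since $|\ddot g|\le n^{4\eps}$ on $\cR^+$, Taylor's formula and Rouch\'e's theorem show that:
\begin{itemize}
\item distinct points of $Z$ are at $d$-distance at least $n^{-6\eps}$;
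\item the support of $\Psi\varpi J$ is contained in $\bigcup_{\lambda\in Z}D_\lambda$;
\item $g$ is injective on each $D_\lambda$, and $g(D_\lambda)$ contains the disk of radius $\tau$ about $0$.
\end{itemize}
By the last property and a change of variables, $n\int_{D_\lambda}\phi_\tau(g)|\dot g|^2=1$. On $D_\lambda$ the function $\Psi\varpi\chi(\dot g)$ varies by $O(n^{-\alpha/2})$. Hence
\begin{equation}\label{eq:local}
n\int_{D_\lambda}\Psi\varpi J=\Psi(\lambda)\varpi(\lambda)\chi(\dot g(\lambda))+O(n^{-\alpha/2}).
\end{equation}
Summing over $Z$ and using Proposition \ref{prop:exceptional} proves the first assertion.

Now let $h=1/n$. Let $N_j$ be the number of spread $j$-tuples in $Z$. Let $\mathcal C$ be the event that two distinct points of $Z$ are at $d$-distance at most $2n^\beta$. Outside $\mathcal C$, a tuple in $\prod_lD_{\lambda_l}$ is spread exactly when the $\lambda_l$ are distinct. So \eqref{eq:local} gives
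\begin{equation}\label{eq:compare}
|S_j(f_n)-j!\,e_j|\lesssim n^{-\alpha/2}N_j+|Z|^j\mathbf 1_{\mathcal C}.
\end{equation}

Cover $\cS_{1/n}$ by $O(n)$ disks of radius $1/n$ with bounded overlap. Each contains at most one point of $Z$. If it contains one, then its centre $z$ lies in $\cR^+$ and $|g(z)|\le n^{-1/2+4\eps}$.

Consider $j\le2k$ centres in $\cR^+$ at mutual $d$-distances at least $\frac12n^\beta$. On $\Omega$, Lemma \ref{lem:smallball} applies to the vectors $W(z_l)$ with $\varsigma\gtrsim n^{-\eps}$. The conditional probability that all $j$ disks meet $Z$ is thus at most $n^{-j+O(\eps)}$, and so
\[
\E N_j\le n^{O(\eps)}\qquad(j\le2k).
\]
Let $m$ be the size of a maximal spread subset of $Z$. Then $m^{2j}\lesssim1+N_{2j}$, and $|Z|\prec n^{2\beta}m$ by Theorem \ref{thm:inputs}(a). Hence $\E|Z|^{2j}\le n^{O(\beta)}$ for $j\le k$.

On $\mathcal C$, two disks whose centres satisfy $n^{-7\eps}\le d(z,z')\le3n^\beta$ both meet $Z$. There are $O(n^{3/2+\beta})$ such pairs of disks. By Lemma \ref{lem:near} with $\delta=3\beta$ and the second bound in \eqref{eq:far}, Lemma \ref{lem:smallball} applies to $W(z),W(z')$ with $\varsigma\gtrsim n^{-6\beta}$. Each pair therefore has probability at most $n^{-2+O(\beta)}$, and $\P(\mathcal C)\le n^{-1/2+O(\beta)}$.

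By Cauchy--Schwarz, the right side of \eqref{eq:compare} has expectation at most $n^{-\alpha/2+O(\eps)}+n^{-1/4+O(\beta)}=o(1)$. \qed

\section{Proof of Proposition \ref{prop:moments}}\label{sec:moments}

We condition on $\cF$ and assume that $\Omega$ holds. Let $\mathcal T$ be the set of spread $j$-tuples in $\cS_h\cap\supp\varpi$. For a tuple in $\mathcal T$ and $\theta,\theta'\in\C^j$, write
\[
a(\theta):=\sum_l\theta_lW(z_l),\qquad a'(\theta'):=\sum_l\theta'_l\dot W(z_l).
\]

\subsection{Resonant tuples}
Let $y=(y_1,y_2)$ consist of two independent copies of $\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. Define
\[
\pi_ya:=\frac1{2\pi}\big(\Re(y_1a),\Re(y_2a)\big)\in\R^{2n-2}.
\]
Symmetrization and the inequality $1-\cos2\pi x\ge8\dist(x,\Z)^2$ give
\begin{equation}\label{eq:symm}
|\Phi(a)|\le\exp\big(-2\,\E_y\dist(\pi_ya,\Z^{2n-2})^2\big).
\end{equation}
There is a bounded set $\mathcal Y$ of values of $y$, of positive probability, on which $\|\pi_ya\|\gtrsim\sigma(a)$ for all $a$. To obtain it, require $|y_1|\gtrsim1$ in the real case and $|\Im(y_1\bar y_2)|\gtrsim1$ in the complex case.

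Call a tuple in $\mathcal T$ \emph{$y$-resonant} if there is $\theta$ with
\begin{equation}\label{eq:resonant}
n^{1/2-\alpha}\le\|\theta\|\le n^{1/2+2\alpha},\qquad\dist(\pi_ya(\theta),\Z^{2n-2})\le n^{1/4}.
\end{equation}

\begin{lemma}\label{lem:resonant}
For each $y\in\mathcal Y$, the $y$-resonant tuples have measure $O(n^{-\gamma/5}h^j)$.
\end{lemma}

\begin{proof}
By symmetry we may restrict to $\theta$ whose largest coordinate is $\theta_1$. Fix $z_2,\dots,z_j$ and the normal coordinate of $z_1$, so that $z_1$ ranges over a curve parallel to $\Gamma_0$. Cut this curve into arcs of $d$-length about $n^{-4\alpha}$. Cut the range of $\theta$ into $n^{O(\alpha)}$ cubes of side $n^{1/2-\alpha}$.

Suppose that $(z_1,\theta)$ and $(\tilde z_1,\tilde\theta)$ both satisfy \eqref{eq:resonant} and belong to the same arc and the same cube. Let $b$ be the difference of the two corresponding vectors $a$. By \eqref{eq:W},
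\[
\|b\|_\infty\lesssim\big(n^{1/2-\alpha}+n^{1/2+2\alpha}n^{-4\alpha}\big)n^{-1/2+4\eps}=o(1).
\]
The lattice point nearest to $\pi_yb$ is therefore the origin. Thus $\sigma(b)\lesssim\|\pi_yb\|\le2n^{1/4}$. On the other hand, if $d(z_1,\tilde z_1)\ge n^{-\gamma/4}$, then \eqref{eq:far} and Lemma \ref{lem:near} with $\delta=\gamma$ give
\[
\sigma(b)^2\ge\tfrac12\|\theta_1W(z_1)-\tilde\theta_1W(\tilde z_1)\|^2-n^{1-\omega+O(\alpha)}\gtrsim n^{1-2\alpha-4\gamma},
\]
a contradiction.

So each cube accounts for a subset of each arc of $d$-diameter at most $n^{-\gamma/4}$. The proportion of resonant $z_1$ is then at most $n^{-\gamma/4+O(\alpha)}$. Integrating over the variables that were fixed proves the lemma.
\end{proof}

Call a tuple \emph{resonant} if it is $y$-resonant for at least half of $\mathcal Y$, measured by the law of $y$. By Fubini's theorem, the resonant tuples also have measure $O(n^{-\gamma/5}h^j)$.

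\subsection{The local limit theorem}
Let $H(x):=|x|^2\chi(x)$. Normalize Fourier transforms by $H(x)=\int\widehat H(\theta)e^{i\Re(\theta x)}\dd\theta$. For every $m$,
\[
|\widehat H(\theta)|\lesssim_m n^{O(\eps)}(1+n^{-\eps}|\theta|)^{-m}.
\]
For $\theta,\theta'\in\C$ put $E_z(\theta,\theta'):=\exp\big(i\Re(\theta(z-X_{11})+\theta'n^{-1/2})\big)$. Define
\[
\rho_0(z):=\widehat\phi(0)\int_{\C^2}\widehat H(\theta')E_z(\theta,\theta')\,e^{-\|\theta W(z)+\theta'\dot W(z)\|^2/4}\dd\theta\dd\theta',\qquad\rho:=\varpi\rho_0 .
\]
By \eqref{eq:W}, we have $\|\theta W+\theta'\dot W\|\ge n^{-\eps}|\theta|-n^{4\eps}|\theta'|$ on $\cR^+$. Differentiating under the integral gives $|\rho_0|+n^{-1/2}|\nabla\rho_0|\le n^{O(\eps)}$ there. Hence $\rho$ satisfies the stated bounds.

\begin{lemma}\label{lem:LLT}
For every tuple in $\mathcal T$ we have $\E[\prod_lJ(z_l)\mid\cF]\le n^{O(\alpha)}$. If the tuple is not resonant, then
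\[
\E\Big[\prod_lJ(z_l)\ \Big|\ \cF\Big]=\prod_l\rho_0(z_l)+O(n^{-\omega/2}).
\]
\end{lemma}

\begin{proof}
We have $J\lesssim\tau^{-2}n^{8\eps}\mathbf 1_{|g|\le\tau}$. The first claim thus follows from Lemma \ref{lem:smallball} with $\varsigma\gtrsim n^{-\eps}$. For the second, Fourier inversion writes the expectation as
\[
\int_{\C^{2j}}\Phi\big(a(\theta)+a'(\theta')\big)\prod_l\widehat\phi(\tau\theta_l)\widehat H(\theta'_l)E_{z_l}(\theta_l,\theta'_l)\dd\theta\dd\theta' .
\]
By the decay of $\widehat\phi$ and $\widehat H$, we may restrict to $\|\theta\|\le n^{1/2+2\alpha}$ and $\|\theta'\|\le n^{2\eps}$ at a cost $O(n^{-D})$. In this range $\|a'\|+\sqrt n\|a'\|_\infty\le n^{O(\eps)}$. We distinguish three regions.

If $\|\theta\|\ge n^{1/2-\alpha}$, then $|\Phi|\le\exp(-n^{1/3})$ by \eqref{eq:symm}, because the tuple is not resonant.

If $n^\alpha\le\|\theta\|\le n^{1/2-\alpha}$, then $\|a+a'\|_\infty=o(1)$ and $\sigma(a+a')\gtrsim n^{\alpha-\eps}$. So $|\Phi|\le\exp(-n^\alpha)$ by \eqref{eq:char}.

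Finally, let $\|\theta\|\le n^\alpha$. The products $\langle W(z),W(z')\rangle$ and $W(z)\cdot W(z')$ are holomorphic or antiholomorphic in each variable. By Cauchy's estimate on disks of $d$-radius $n^{-3\eps}$, the bounds on them from \eqref{eq:far} also hold with $\dot W$ in place of either factor, up to a loss $n^{O(\eps)}$. Thus
\[
\sigma(a+a')^2=\frac12\sum_l\|\theta_lW(z_l)+\theta_l'\dot W(z_l)\|^2+O(n^{-\omega+O(\alpha)}).
\]
Insert this in the second part of \eqref{eq:char}, and use $\widehat\phi(\tau\theta_l)=\widehat\phi(0)+O(n^{-1/2})$. The region has volume $n^{O(\alpha)}$. So, with total error $n^{-\omega+O(\alpha)}$, the integrand may be replaced by the product of the integrands that define the $\rho_0(z_l)$. The integral of this product over the complement of the region is $O(n^{-D})$.
\end{proof}

Now integrate Lemma \ref{lem:LLT} against $n^j\prod_l(\Psi\varpi)(z_l)$. The resonant tuples contribute an error $n^{-\gamma/5+O(\alpha)}(nh)^j$. The tuples in $\cS_h^j$ that are not spread have measure $O(n^{-1/2+\beta}h^j)$, so they contribute $o((nh)^j)$ to $(n\int\Psi\rho)^j$. This proves the proposition. \qed

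\section{Proof of Proposition \ref{prop:intensity}}\label{sec:intensity}

Let $h=n^{-1/2-\alpha}$, and let $b$ be a smooth probability density supported in $[-1,1]$. Define
\[
\bar f(p):=\int f(p,x)\dd x,\qquad\Psi(p+hx\nu(p)):=\bar f(p)\,b(x).
\]
Then $\Psi$ is $h$-admissible and $\int\Psi=(\pi\mu+o(1))h$. The Lipschitz bound on $\rho$ gives, w.o.p.,
\[
n\int f_n\rho=\int_\Gamma\bar f\rho\dd\ell+o(1)=\frac1h\int\Psi\rho+o(1).
\]
By Propositions \ref{prop:moments} and \ref{prop:passage}, the right side differs from $(nh)^{-1}\E[\sum_\lambda\Psi(\lambda)\mid\cF]$ by a quantity that tends to zero in probability. Green's formula gives
\[
\sum_\lambda\Psi(\lambda)=\frac n\pi\int\Psi+\frac1{2\pi}\int L\,\Delta\Psi .
\]
Since $nh=h^{-1}n^{-2\alpha}$, it suffices to prove that
\begin{equation}\label{eq:LLN}
\E\Big|\int L\,\Delta\Psi\Big|\lesssim h^{-1}n^{-c'}
\end{equation}
for some $c'>0$ that does not depend on $\alpha$. Note that $|\Delta\Psi|\lesssim h^{-2}\mathbf 1_{\cS_h}$.

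Let $c\le1/2$ be as in Theorem \ref{thm:inputs}(e). Put $t=n^{-c/3}$ and $L_t:=(e^{tL}-1)/t$. Expanding the formulas there in $t$ gives
\[
\E L_t(z)=\partial_tA(0,z)+O(n^{-c/4}),\qquad\operatorname{Var}L_t(z)\lesssim\log n,
\]
and, when $|z-z'|\ge n^{-1/4}$,
\[
\operatorname{Cov}(L_t(z),L_t(z'))=C(z,z')+O(n^{-c/4}).
\]
The function $\partial_tA(0,\cdot)$ is smooth, so integration by parts gives $\E\int L_t\Delta\Psi=O(h^{-1}n^{-c/4})$. The pairs with $|z-z'|<n^{-1/4}$ form a proportion $O(n^{-1/4})$ of $\cS_h^2$. Hence
\[
\operatorname{Var}\int L_t\,\Delta\Psi=\iint C(z,z')\,\Delta\Psi(z)\Delta\Psi(z')+O(h^{-2}n^{-c/4}).
\]
The double integral equals $\pi\int|\nabla\Psi|^2+O(1)=O(h^{-1})$. This proves \eqref{eq:LLN} with $L_t$ in place of $L$ and $c'=c/8$.

Finally, $L(z)\prec1$ implies $L(z)-L_t(z)\prec t$. The logarithm is locally square integrable, so $\E\int_{\cK}(L^2+L_t^2)\le n^{O(1)}$. By Cauchy--Schwarz the exceptional events are negligible, and
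\[
\E\int|L-L_t|\,|\Delta\Psi|\le h^{-1}n^{-c/3+o(1)} .
\]
This proves \eqref{eq:LLN}. \qed

\section{Moduli and their gaps}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
Part (a) and the first claim in (b) follow from Theorem \ref{thm:main} with $\Gamma=\{|z|=r\}\cap\D_\xi$.

In the real case, let $B_\delta$ be the number of eigenvalues whose argument is within $\delta$ of $0$ or $\pi$. By the circular law, $\E B_\delta\le(O(\delta)+o(1))n$. The radii within $x/n$ of the modulus of such an eigenvalue have total measure at most $2xB_\delta/n$. So the upper limit of the integral in (b) is $O(x\delta)$, for every $\delta>0$.

For (c), in the real case we retain only the eigenvalues with $\delta<\arg\lambda<\pi-\delta$, and set $a_\delta=1-2\delta/\pi$. In the complex case we retain all of them, and set $a_\delta=2$. By the circular law $N/n\to a_0/2$ in probability, so we may normalize the gaps between squared moduli by $a_0n/2$ instead of $N$.

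Let $F_n(r)$ count the retained moduli in $[r,r+1/n)$ whose normalized gap to the next retained modulus exceeds $x$. For $r\in(0,1)$ we have $F_n(r)=O(1+1/x)$. Apply Theorem \ref{thm:main} to one circle, and then to the union of two. This gives
\[
\E F_n(r)\to a_\delta r\,e^{-xa_\delta/a_0},\qquad\operatorname{Cov}(F_n(r),F_n(r'))\to0\quad(r\ne r').
\]
By dominated convergence, $\int_0^1F_n\to\frac12a_\delta e^{-xa_\delta/a_0}$ in $L^2$. By the circular law, the number of normalized gaps between retained moduli that exceed $x$ is $n\int_0^1F_n+o(n)$ in probability. Restoring the discarded eigenvalues changes $O(B_\delta)$ gaps. Letting $\delta\to0$ proves (c).
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:twoG}}\label{app}

We use the characteristic flow and comparison method of \cite{CES}. We give the argument because we also need it for real entries.

For $l=1,2$ let
\[
G_l:=\begin{pmatrix}-i\eta&X-z_l\\(X-z_l)^*&-i\eta\end{pmatrix}^{-1},\qquad M_l:=\begin{pmatrix}iy_l&-z_lu_l\\-\bar z_lu_l&iy_l\end{pmatrix}.
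\]
Here the scalars $y_l,u_l>0$ solve $u_l=y_l/(\eta+y_l)=y_l^2+|z_l|^2u_l^2$, so that $y_l=y_{z_l}+O(\eta)$. The local law \cite{AEK}, \cite[Section 3.1]{CEX2} states that the entries of $G_l$ are $\prec1$ and that $\frac1{2n}\Tr G_l-iy_l\prec(n\eta)^{-1}$. By the Ward identity, the rows and columns of $G_l$ have squared norm $\prec1/\eta$.

Let $E_1,E_2$ be the projections onto the two blocks. Define $2\times2$ matrices $K,P,T$ by
\[
K_{ab}:=\tfrac1n\Tr G_1E_aG_2E_b,\qquad P_{ab}:=\tfrac1n\Tr M_1E_aM_2E_b,\qquad T:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\Tr Q(z_1)Q(z_2)=-n\eta^2K_{22}$. For $v\in[0,1]$ put
\[
\mathsf K_v:=(1-vPT)^{-1}P,\qquad\eta_v:=\eta+1-v .
\]
This solves $\partial_v\mathsf K_v=\mathsf K_vT\mathsf K_v$. With $q:=z_1\bar z_2u_1u_2$, we have
\[
\det(1-vPT)=|1-vq|^2-v^2y_1^2y_2^2 .
\]
By Cauchy--Schwarz, $|q|+y_1y_2\le\sqrt{u_1u_2}$, and $1-\sqrt{u_1u_2}\gtrsim\eta$. So the determinant is $\gtrsim\eta_v$, and $\|\mathsf K_v\|\lesssim1/\eta_v$. At $v=1$ the determinant equals
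\[
1-u_1u_2+u_1u_2\Big(|z_1-z_2|^2-\sum_l|z_l|^2(1-u_l)\Big)=(1+O(\eta))\big(|z_1-z_2|^2+\eta(y_1+y_2)\big),
\]
and $(\mathsf K_1)_{22}=-y_1y_2/\det(1-PT)$. Since $n\eta^2=o(1)$, it suffices to prove that $\|K-\mathsf K_1\|\prec(n\eta^2)^{-1}$.

For a matrix whose entries have variance $v/n$, define $G_l$ and $K$ with $\eta+(1-v)y_l\asymp\eta_v$ in place of $\eta$. By scaling, the local law then holds with the same $M_l$. Say that an entry law of variance $v$ is \emph{good} if $\Delta_v:=K-\mathsf K_v$ satisfies $\|\Delta_v\|\prec(n\eta_v^2)^{-1}$.

\emph{Adding a Gaussian preserves goodness.} Start from a good law of variance $v_0$, and let the entries perform independent real or complex Brownian motions, with $v$ as the time. It\^o's formula gives
\[
\mathrm dK=KTK\dd v+\mathrm d\mathcal E ,
\]
where $\mathrm d\mathcal E$ consists of three kinds of terms:
\begin{itemize}
\item products of $\frac1{2n}\Tr G_l-iy_l$ with a normalized trace of three resolvents;
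\item in the real case, $n^{-2}$ times traces of four resolvents, some of them transposed;
\item a martingale whose quadratic variation grows at rate $\prec n^{-2}\eta_v^{-5}$.
\end{itemize}
Since $\|G_l\|\lesssim1/\eta_v$ and $\|G_l\|_{\mathrm{HS}}^2\prec n/\eta_v$, terms of the first two kinds are $\prec n^{-1}\eta_v^{-3}$. With the Burkholder--Davis--Gundy inequality this gives $\|\mathcal E_v\|\prec(n\eta_v^2)^{-1}$, simultaneously for all $v$.

The equation for $\Delta$ is
\[
\mathrm d\Delta=(\mathsf KT\Delta+\Delta T\mathsf K+\Delta T\Delta)\dd v+\mathrm d\mathcal E .
\]
The propagator of its linear part from time $s$ to time $v$ is
\[
A\mapsto\big(1+(v-s)\mathsf K_vT\big)\,A\,\big(1+(v-s)T\mathsf K_v\big).
\]
It has norm $O(\eta_s^2/\eta_v^2)$, and its derivative in $s$ has norm $O(\eta_s/\eta_v^2)$. Apply Duhamel's formula and integrate the term $\mathrm d\mathcal E$ by parts. For every $\delta'>0$ we obtain, w.o.p.\ for all $v$,
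\[
\eta_v^2\|\Delta_v\|\lesssim n^{-1+\delta'}+\int_{v_0}^v\eta_s^2\|\Delta_s\|^2\dd s .
\]
We have $\int\eta_s^{-2}\dd s\le1/\eta$. So for $\delta'<\delta$ a continuity argument gives $\eta_v^2\|\Delta_v\|\lesssim n^{-1+\delta'}$, as required.

\emph{Comparison.} Consider two sub-Gaussian laws of variance $v\in\{\frac12,1\}$. Assume that their moments agree up to order two if $v=\frac12$, and up to order three if $v=1$. We claim that if one is good, then so is the other.

Let $F$ be an entry of $n\eta_v^2\Delta_v$. By the bounds on the entries, rows and columns of $G_l$, the derivatives of $F$ of orders one to four in a single entry $X_{ab}$ are $\prec1$. By the resolvent expansion, this remains true when that entry is changed by $O(n^{-1/3})$.

Give each entry, independently, the first law with probability $s$ and the second with probability $1-s$. Differentiate $\E|F|^{2p}$ in $s$, and expand in each entry to fourth order. The terms of order at most two cancel. The $n^2$ fourth order remainders each carry a factor $n^{-2}$, so together they contribute at most $n^{o(1)}\E(1+|F|)^{2p-1}$.

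If $v=1$, the third order terms cancel as well. If $v=\frac12$, then $\|G_l\|=O(1)$. By parity, each third order term then contains the $(a,n+b)$ or the $(n+b,a)$ entry of a matrix of bounded norm. Such entries have average modulus $O(n^{-1/2})$, so these terms obey the same bound.

By Young's inequality, $|\partial_s\E|F|^{2p}|\lesssim\E|F|^{2p}+n^{o(1)}$ for every $p$. Gronwall's lemma proves the claim.

\emph{Conclusion.} The zero law is good, since $G_l=M_l$ when $v=0$. Hence the Gaussian law of variance $\frac12$ is good. Let $B$ be an event of probability $\frac18$ that is independent of $\xi$. By comparison, the law of $2\xi\mathbf 1_B$, which has variance $\frac12$, is good. Adding an independent Gaussian of variance $\frac12$ gives a good law whose moments up to order three are those of $\xi$. A second comparison shows that the law of $\xi$ is good. \qed

\end{document}
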